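\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Thresholds for critical Schr\"odinger-Poisson equations]
{Thresholds for concentrating standing waves of Schr\"odinger-Poisson equations in $\R^3$ with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study for which $\lambda>0$ the system
\[
-\e^2\Delta u+V(x)u+\psi u=\lambda u^{p-1}+u^5,\qquad -\e^2\Delta\psi=u^2\quad\text{in }\R^3
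\]
has positive solutions concentrating, as $\e\to0$, in a potential well of $V$ with minimum value $V_0$. He and Li found such solutions for $3<p\le4$ and $\lambda$ large. We prove that for $p=4$ they exist if and only if
\[
\lambda>\frac{8}{\sqrt3\,\pi}\sqrt{V_0}.
\]
For every $2<p<4$ we prove existence above one threshold and nonexistence below another, the two thresholds being the same explicit function of $V_0$ up to factors depending only on $p$. The nonexistence results for the limiting problem concern all positive solutions, without any symmetry or energy restriction. They follow from a sharp weighted $L^2$ estimate for Green functions. The same estimate gives the exact existence range for $-\Delta u+u=\lambda u^3+u^5$ in $\R^3$, including the endpoint left open by Wei and Wu.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

This paper deals with the singularly perturbed system
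\begin{equation}\label{1.1}
\begin{cases}
-\e^2\Delta u+V(x)u+\psi u=\lambda u^{p-1}+u^5&\text{in }\R^3,\\
-\e^2\Delta\psi=u^2&\text{in }\R^3,\\
u>0,\quad u\in H^1(\R^3),\quad \psi\in D^{1,2}(\R^3),
\end{cases}
\end{equation}
where $\e>0$ is small, $\lambda>0$ and $2<p<6$. The hypotheses on the potential are those of M. del Pino and P. L. Felmer \cite{pf}:

\smallskip\noindent
$(V_1)$ $V$ is continuous and $\alpha:=\inf_{\R^3}V>0$;

\noindent
$(V_2)$ $V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V$ for some bounded domain $\Lambda$.

\smallskip\noindent
Let $\mathcal M:=\{x\in\Lambda:V(x)=V_0\}$, and choose the origin in $\mathcal M$. We say that \eqref{1.1} \emph{has a concentrating family} if for every small $\e>0$ it has a solution $u_\e$ with a maximum point $x_\e$ such that
\begin{equation}\label{1.2}
\lim_{\e\to0}\dist(x_\e,\mathcal M)=0,\qquad u_\e(x)\le C_1\exp\Bigl(-\frac{C_2}{\e}|x-x_\e|\Bigr),
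\end{equation}
with $C_1,C_2>0$ independent of $\e$.

Systems of this kind go back to V. Benci and D. Fortunato \cite{bf} and describe a charged wave in its own electrostatic field. For a pure subcritical power, D. Ruiz \cite{r} discovered the special role of the exponent $p=3$. He treated $p>3$ by a constraint which mixes the Nehari and Pohozaev identities.

X. He and W. Zou \cite{hz} obtained concentrating ground states in the critical case, for a superquartic perturbation and a global minimum of $V$. Local minima were considered by J. Seok \cite{s} for subcritical nonlinearities and by J. Zhang \cite{z} for critical ones, in a regime where the Poisson term is a small perturbation.

Y. He and G. Li \cite{hl} proved that under $(V_1)$, $(V_2)$, for $3<p\le4$, problem \eqref{1.1} has a concentrating family when $\lambda\ge\lambda^*$, with $\lambda^*$ an unspecified large constant. Later S. Chen, A. Fiscella, P. Pucci and X. Tang \cite{cfpt} found semiclassical ground states for more general lower order terms. J. Zhang, J. M. do \'O and M. Squassina \cite{zds} treated the autonomous system with weak coupling. For $p\le4$ these works also impose a lower bound on the coefficient of the subcritical term. All these conditions are sufficient ones, and we know of no result which decides how large $\lambda$ must be.

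More is known for the equation without Poisson term,
\begin{equation}\label{1.3}
-\Delta u+au=\lambda u^{p-1}+u^5,\qquad u>0,\quad u\in H^1(\R^3).
\end{equation}
Following the work of J. D\'avila, M. del Pino and I. Guerra \cite{dpg}, J. Wei and Y. Wu \cite{ww} and T. Akahori, S. Ibrahim, H. Kikuchi and H. Nawa \cite{aikn} showed that for $2<p\le4$ a positive threshold separates existence from nonexistence of \emph{ground states} of \eqref{1.3}. In \cite{ww} this threshold $t_p^*$ (for $a=1$) is defined variationally, and the case $p=4$, $\lambda=t_4^*$ is left open.

For $2<p\le 4$ put
\[
\ell_p:=\frac{2p}{6-p}\Bigl(\frac{2}{\sqrt3\,\pi}\Bigr)^{\frac{p-2}{2}},\qquad\text{so that}\qquad \ell_4=\frac{8}{\sqrt3\,\pi}.
\]
For $2<p<4$ and $a>0$ put
\[
\Theta_p(a):=
\begin{cases}
a^{(6-p)/4}&\text{if }a\ge1,\\
a^{3-p}&\text{if }a<1,\ 2<p<3,\\
1/\log(e/a)&\text{if }a<1,\ p=3,\\
a^{(p-3)/2}&\text{if }a<1,\ 3<p<4.
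\end{cases}
\]

\begin{theorem}\label{T1}
Assume $(V_1)$ and $(V_2)$.

\noindent$(a)$ If $p=4$, then \eqref{1.1} has a concentrating family if and only if
\[
\lambda>\frac{8}{\sqrt3\,\pi}\sqrt{V_0}.
\]
$(b)$ If $2<p<4$, there are constants $0<\underline c_p<\overline c_p$, depending only on $p$, such that \eqref{1.1} has a concentrating family when $\lambda\ge\overline c_p\Theta_p(V_0)$, and has none when
\[
\lambda\le\max\bigl\{\underline c_p\Theta_p(V_0),\ \ell_pV_0^{(6-p)/4}\bigr\}.
\]
$(c)$ If $4<p<6$, then \eqref{1.1} has a concentrating family for every $\lambda>0$.
\end{theorem}

Thus the theorem of \cite{hl} extends to all $p\in(2,6)$, and its restriction on $\lambda$ can be dropped exactly when $p>4$. Part $(c)$ is of a familiar type and is included because the proof covers it. The nonexistence statements hold under conditions weaker than \eqref{1.2}, see Proposition~\ref{P4.4}. For $2<p<4$ we do not find the exact threshold, and we do not prove that the admissible $\lambda$ form an interval. We find the order of the threshold uniformly in $V_0\in(0,\infty)$, and its limit as $p\uparrow4$ (Remark~\ref{R4.5}).

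The thresholds come from the limiting problem
\begin{equation}\label{1.4}
-\Delta u+au+\phi_uu=\lambda u^{p-1}+u^5,\qquad u>0,\quad u\in H^1(\R^3),
\end{equation}
where $a>0$ and $\phi_u:=\frac1{4\pi|x|}*u^2$.

\begin{theorem}\label{T2}
For $p=4$, problem \eqref{1.4} has a solution if and only if $\lambda>\ell_4\sqrt a$. For $2<p<4$ it has a solution if $\lambda\ge\overline c_p\Theta_p(a)$, and none if $\lambda\le\max\{\underline c_p\Theta_p(a),\ell_pa^{(6-p)/4}\}$.
\end{theorem}

\begin{corollary}\label{C3}
For $p=4$, problem \eqref{1.3} has a solution if and only if $\lambda>\ell_4\sqrt a$. In particular, the number $t_4^*$ of \cite{ww} equals $8/(\sqrt3\,\pi)$, and there is no ground state at $t_4^*$.
\end{corollary}

The sufficiency of $\lambda>\ell_4\sqrt a$ comes from a test function computation in the manner of H. Brezis and L. Nirenberg \cite{bn}. The difficulty lies in the necessity, for two reasons. (i) The Poisson term is repulsive, so the method of moving planes does not apply and we cannot reduce \eqref{1.4} to an ordinary differential equation. (ii) Condition \eqref{1.2} does not force the limit profile to be a ground state, so information on the mountain pass level does not suffice.

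We now outline the argument. By the Pohozaev identity, a solution of \eqref{1.4} with $p=4$ satisfies $\lambda\int u^4=4\int(a+\frac34\phi_u)u^2$. Let $G$ be the Green function of $-\Delta+a+\phi_u$. We prove that for all $x$ and all $y$, respectively,
\begin{equation}\label{1.5}
\int_{\R^3} G(x,y)^2u(y)^4dy<\frac{\sqrt3}{16}u(x)^2,\qquad
\int_{\R^3}\Bigl(a+\frac34\phi_u(x)\Bigr)G(x,y)^2dx\ge\frac{\sqrt a}{8\pi}.
\end{equation}
Fubini's theorem then gives $\lambda>\ell_4\sqrt a$. For the first inequality we insert a one-parameter family of functions of $u$ and $G(x,\cdot)$ into the sharp Sobolev inequality and integrate the resulting differential inequality. This device is borrowed from the comparison theorems of D. Bakry and M. Ledoux \cite{bale,le}. The second inequality uses that $\phi_u$ is a Newtonian potential. For $p<4$ we add a weak $L^3$ estimate, whose proof uses a critical radius as in Z. Shen \cite{sh}.

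For existence we minimize on the constraint of \cite{r,hl} when $p\ge3$, and on a bounded part of the Nehari manifold when $p<3$. We then use a deformation near the set of minimizers, following J. Byeon and L. Jeanjean \cite{bj} and \cite{fis,hl}. As in \cite{zds}, compactness comes from the smallness of the neighborhood, and no penalization is needed.

Section 2 collects preliminary facts and proves \eqref{1.5}. Section 3 treats the limiting problem. Theorem~\ref{T1} is proved in Section 4.

\section{Preliminaries}

Integrals without a domain are over $\R^3$, and $|\cdot|_q$ is the $L^q$ norm. We write $\|u\|_a^2:=\int(|\nabla u|^2+au^2)$ and $N(u):=\int\phi_uu^2$. Let $S$ be the best constant in $S|u|_6^2\le|\nabla u|_2^2$. The functions
\[
Z_\mu(x):=3^{1/4}\mu^{1/2}(\mu^2+|x|^2)^{-1/2},\qquad\mu>0,
\]
satisfy $-\Delta Z_\mu=Z_\mu^5$ and $\int Z_\mu^6=S^{3/2}=\frac{3\sqrt3}{4}\pi^2$.

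\begin{lemma}[\cite{bl,r,zz}]\label{L2.1}
$(i)$ $0\le N(u)\le C|u|_{12/5}^4\le c_0a^{-3/2}\|u\|_a^4$, with $C,c_0$ absolute constants.

\noindent$(ii)$ If $u_n\rightharpoonup u$ in $H^1(\R^3)$, then $\phi_{u_n}\rightharpoonup\phi_u$ in $D^{1,2}(\R^3)$ and
\[
N(u_n)=N(u)+N(u_n-u)+o(1).
\]
The functionals $\int(u^+)^q$, $2\le q\le6$, split in the same way.
\end{lemma}

The next lemma is the usual Brezis-Kato argument.

\begin{lemma}\label{L2.2}
Let $w_n\ge0$ converge in $H^1(\R^3)$ and satisfy $-\Delta w_n\le Cw_n^5$ weakly. Then $\{w_n\}$ is bounded in $L^\infty(\R^3)$, and $w_n(x)\to0$ as $|x|\to\infty$ uniformly in $n$.
\end{lemma}

\begin{proof}
Test with $w_n\min\{w_n,M\}^4$ and put $z:=w_n\min\{w_n,M\}^2$. For any $R>0$ we get
\[
|z|_6^2\le C\int w_n^4z^2\le CR^4|w_n|_6^6+C\Bigl(\int_{\{w_n>R\}}w_n^6\Bigr)^{2/3}|z|_6^2 .
\]
For $R$ large the last term can be absorbed, uniformly in $n$. Letting $M\to\infty$, we see that $\{w_n\}$ is bounded in $L^{18}$, hence convergent in $L^{10}$. The conclusion follows from the estimate
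$\sup_{B_1(x)}w_n\le C(\|w_n\|_{L^2(B_2(x))}+\|w_n^5\|_{L^2(B_2(x))})$ of \cite[Theorem 8.17]{gt}.
\end{proof}

Let $W$ be a Lipschitz function with $0<a\le W\le b$, and let $G(x,y)=G(y,x)$ be the Green function of $-\Delta+W$ in $\R^3$. The function $G(x,\cdot)$ is $C^2$ away from $x$. With $r=|x-y|$, the maximum principle and interior estimates give
\begin{equation}\label{2.1}
\frac{e^{-\sqrt b\,r}}{4\pi r}\le G(x,y)\le\frac{e^{-\sqrt a\,r}}{4\pi r},\qquad
|\nabla_yG(x,y)|\le Cr^{-2}e^{-\sqrt a\,r/2}.
\end{equation}

\begin{lemma}\label{L2.3}
Let $u\in H^1(\R^3)\cap C^2(\R^3)$ be positive and satisfy $-\Delta u+Wu=f$, where $f\in L^2\cap L^\infty$ and $f\ge u^5$. Then for every $x\in\R^3$,
\begin{equation}\label{2.2}
\int G(x,y)^2u(y)^4dy<\frac{\sqrt3}{16}\,u(x)^2,
\end{equation}
and for all $s,t>0$,
\begin{equation}\label{2.3}
\bigl|\{y:u(y)\ge t,\ G(x,y)\ge s\}\bigr|\le\Bigl(\frac{u(x)}{st}\Bigr)^3.
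\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and let $g:=G(x,\cdot)$, so that $u(x)=\int gf$. Put
\[
\Psi(z):=\frac z{\sqrt{1+z^2}},\qquad
\Phi(z):=\int_0^z\Psi'(\tau)^2d\tau=\int_0^z\frac{d\tau}{(1+\tau^2)^3},\qquad
\kappa:=\Phi(\infty)=\frac{3\pi}{16}.
\]

\noindent\textbf{Step 1}: \emph{an energy identity.} For $\sigma>0$ let
\[
z:=\frac{\sigma u}g,\qquad v_\sigma:=g\Psi(z)=\frac{\sigma u}{\sqrt{1+z^2}}=\bigl(g^{-2}+(\sigma u)^{-2}\bigr)^{-1/2}.
\]
Near $x$ we have $z=O(r)$. Since $v_\sigma\le\sigma u$ and $|\nabla v_\sigma|\le\sigma|\nabla u|+\Psi(z)^3|\nabla g|$, \eqref{2.1} shows that $v_\sigma\in H^1(\R^3)$. Away from $x$ we have $\Delta g=Wg$, and
\[
g^2\nabla z=\sigma(g\nabla u-u\nabla g),\qquad \dv(g^2\nabla z)=-\sigma gf .
\]
Therefore
\[
|\nabla v_\sigma|^2+Wv_\sigma^2=\Psi'(z)^2g^2|\nabla z|^2+\dv\bigl(\Psi(z)^2g\nabla g\bigr)=\sigma gf\,\Phi(z)+\dv Y,
\]
where $Y:=\Psi(z)^2g\nabla g+\sigma\Phi(z)(g\nabla u-u\nabla g)$. By \eqref{2.1}, $|Y|=O(r^{-1})$ near $x$ and $Y\in L^1(\R^3)$. Hence the flux of $Y$ through $\partial B_r(x)$ tends to zero as $r\to0$, and also along some sequence $r\to\infty$. It follows that
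\begin{equation}\label{2.4}
S|v_\sigma|_6^2<\int\bigl(|\nabla v_\sigma|^2+Wv_\sigma^2\bigr)=\sigma\int gf\,\Phi(\sigma u/g).
\end{equation}

\noindent\textbf{Step 2}: \emph{a differential inequality.} Let $M:=\kappa u(x)=\kappa\int gf$ and
\[
F(\sigma):=M-\int gu^5\bigl(\kappa-\Phi(\sigma u/g)\bigr).
\]
Since $f\ge u^5$ and $\Phi\le\kappa$, we have $F(\sigma)\ge\int gf\,\Phi(\sigma u/g)>0$. By dominated convergence, $F(\infty)=M$ and
\[
F'(\sigma)=\int\frac{u^6}{(1+z^2)^3}=\sigma^{-6}|v_\sigma|_6^6 .
\]
Thus \eqref{2.4} yields $F'/F^3<S^{-3}\sigma^{-3}$. Integration over $(\sigma,\infty)$ gives $F^{-2}<M^{-2}+S^{-3}\sigma^{-2}$, that is,
\[
F(\sigma)>\frac{M\sigma}{\sqrt{\sigma^2+\sigma_0^2}},\qquad\sigma_0:=MS^{-3/2}.
\]
Hence $\int_0^\infty(M-F)\,d\sigma<M\sigma_0=\kappa^2S^{-3/2}u(x)^2$. On the other hand,
\[
\int_0^\infty(M-F)\,d\sigma=\int g^2u^4\cdot\int_0^\infty(\kappa-\Phi(\tau))\,d\tau
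=\int g^2u^4\cdot\int_0^\infty\frac{\tau\,d\tau}{(1+\tau^2)^3}=\frac14\int g^2u^4 .
\]
As $4\kappa^2S^{-3/2}=\sqrt3/16$, this proves \eqref{2.2}.

Finally take $\sigma=s/t$. On the set in \eqref{2.3} we have $v_\sigma\ge s/\sqrt2$, while $|v_\sigma|_6^6\le(\sigma M/S)^3$ by \eqref{2.4}. Since $2\kappa<S$, \eqref{2.3} follows.
\end{proof}

For the rest of this section let $W=a+\phi$, where $\phi=\phi_u$ with $u\in H^1\cap L^\infty$. Then $W$ is bounded and Lipschitz. Fix $y\in\R^3$, and denote by $\overline h(r)$ the mean of a function $h$ over $\partial B_r(y)$. By Newton's theorem and the triangle inequality, for $|x-y|\le r$,
\begin{equation}\label{2.5}
\overline\phi(r)=\int\frac{u(\xi)^2\,d\xi}{4\pi\max\{r,|\xi-y|\}},\qquad
\phi(x)\ge\phi_*(r):=\int\frac{u(\xi)^2\,d\xi}{4\pi(r+|\xi-y|)}\ge\frac12\overline\phi(r).
\end{equation}
Define $H$ by
\[
G(x,y)=\frac{e^{-H(x)}}{4\pi|x-y|}.
\]
By \eqref{2.1}, $0\le H(x)\le C|x-y|$.

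\begin{lemma}\label{L2.4}
For all $k>0$ and $r>0$,
\[
\overline H'(r)\le\int_r^\infty e^{-2k(s-r)}\bigl(k^2+\overline W(s)\bigr)ds .
\]
\end{lemma}

\begin{proof}
Away from $y$, the equation for $G(\cdot,y)$ reads $-\Delta H+\frac2r\partial_rH+|\nabla H|^2=W$. Taking spherical means, we get
\[
\overline W\ge-\overline H''+(\overline H')^2\ge-\overline H''+2k\overline H'-k^2 ,
\]
so that $-(e^{-2kr}\overline H')'\le e^{-2kr}(k^2+\overline W)$. Since $0\le\overline H\le Cr$, there are $r_n\to\infty$ with $\overline H'(r_n)$ bounded. Integrate over $(r,r_n)$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{L2.5}
For every $y\in\R^3$,
\[
\int\Bigl(a+\frac34\phi(x)\Bigr)G(x,y)^2dx\ge\frac{\sqrt a}{8\pi}.
\]
\end{lemma}

\begin{proof}
Let $k:=\sqrt a$, $\zeta(r):=\int_r^\infty e^{-2k(s-r)}\overline\phi(s)\,ds$ and $\eta(r):=\int_0^r\zeta$. Lemma~\ref{L2.4} gives $\overline H(r)\le kr+\eta(r)$. By \eqref{2.5} and Jensen's inequality,
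\begin{align*}
4\pi\int\Bigl(a+\frac34\phi\Bigr)G(\cdot,y)^2
&\ge\int_0^\infty\Bigl(k^2+\frac34\phi_*\Bigr)e^{-2kr-2\eta}dr\\
&=\frac k2+\int_0^\infty\Bigl(\frac34\phi_*-k\zeta\Bigr)e^{-2kr}e^{-2\eta}dr,
\end{align*}
because $\int_0^\infty(k+\zeta)e^{-2kr-2\eta}dr=\frac12$. The function $e^{-2\eta}$ is positive and nonincreasing. After an integration by parts it is therefore enough to show that, for every $L>0$,
\[
\frac34\int_0^L\phi_*e^{-2kr}dr\ge k\int_0^L\zeta e^{-2kr}dr=k\int_0^\infty\min\{s,L\}\,\overline\phi(s)e^{-2ks}ds .
\]
By \eqref{2.5}, this reduces to
\begin{equation}\label{2.6}
\frac34\int_0^L\frac{e^{-2kr}}{r+R}\,dr\ge k\int_0^\infty\frac{\min\{s,L\}}{\max\{s,R\}}e^{-2ks}ds\qquad\text{for all }R>0 .
\end{equation}
Put $l:=\min\{L,R\}$. Since $\min\{s,L\}/\max\{s,R\}\le\min\{s,l\}/R$, the right side of \eqref{2.6} is at most $\frac1{2R}\int_0^le^{-2kr}dr$. By Chebyshev's integral inequality for two decreasing functions, and since $l\le R$,
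\[
\int_0^L\frac{e^{-2kr}}{r+R}\,dr\ge\frac{\log(1+l/R)}{l}\int_0^le^{-2kr}dr\ge\frac{\log2}{R}\int_0^le^{-2kr}dr .
\]
As $\frac34\log2>\frac12$, \eqref{2.6} holds.
\end{proof}

\section{The limiting problem}

The solutions of \eqref{1.4} are the nonzero critical points of
\[
I_a(u):=\frac12\|u\|_a^2+\frac14N(u)-\frac\lambda p\int(u^+)^p-\frac16\int(u^+)^6,\qquad u\in H^1(\R^3).
\]
By Lemma~\ref{L2.2} and Schauder estimates they are bounded and of class $C^2$. They satisfy the Pohozaev identity (see \cite{dm,hl,r})
\[
P_a(u):=\frac12\int|\nabla u|^2+\frac{3a}2\int u^2+\frac54N(u)-\frac{3\lambda}p\int(u^+)^p-\frac12\int(u^+)^6=0 .
\]
The relation $2P_a(u)-\langle I_a'(u),u\rangle=0$ becomes
\begin{equation}\label{3.1}
T(u):=\int\Bigl(a+\frac34\phi_u\Bigr)u^2=\frac{6-p}{2p}\,\lambda\int u^p .
\end{equation}

\begin{proposition}\label{P3.1}
Every solution $u$ of \eqref{1.4} satisfies
\begin{equation}\label{3.2}
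\int u^4<\frac{\sqrt3\,\pi}{2\sqrt a}\,T(u)
\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{3.3}
\sup_{t>0}\,t^3\,|\{u\ge t\}|\le C\,T(u).
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{L2.3} applies with $W=a+\phi_u$ and $f=\lambda u^{p-1}+u^5$. Multiply \eqref{2.2} by $a+\frac34\phi_u(x)$, integrate in $x$ and use Lemma~\ref{L2.5}. This gives $\frac{\sqrt a}{8\pi}\int u^4<\frac{\sqrt3}{16}T(u)$, which is \eqref{3.2}.

To prove \eqref{3.3}, fix $y$ and use the notation of Section 2. By \eqref{2.5}, $\overline W(r)$ is nonincreasing and $r\overline W(r)$ is increasing. So there is a unique $r_0>0$ with $r_0^2\,\overline W(r_0)=1$, and
\[
\overline W(s)\le\frac1{r_0\min\{s,r_0\}}\qquad\text{for }s>0 .
\]
Let $B:=B_{r_0}(y)$. The mean of $W$ over $B$ is then at most $\frac32r_0^{-2}$. By \eqref{2.5}, $W\ge\frac12r_0^{-2}$ in $B$. Also $\int_Bu^2\le4\pi r_0\overline\phi(r_0)\le4\pi/r_0$, so the mean of $u^2$ over $B$ is at most $3r_0^{-4}$. Finally, Lemma~\ref{L2.4} with $k=1/r_0$ gives, for $r\le r_0$,
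\[
\overline H(r)\le e^2\int_0^\infty se^{-2s/r_0}\Bigl(\frac2{r_0^2}+\frac1{r_0s}\Bigr)ds=e^2 .
\]
By Markov's inequality there is a subset of $B$ of measure at least $|B|/4$ on which
\[
W\le6r_0^{-2},\qquad u^2\le12r_0^{-4},\qquad H\le4e^2 .
\]
This subset is contained in
\[
\Omega_y:=\bigl\{x:u(x)\le7W(x),\ G(x,y)\ge\vartheta\sqrt{W(x)}\bigr\},\qquad\vartheta:=\frac{e^{-4e^2}}{4\pi\sqrt6}.
\]
Hence $\int_{\Omega_y}W^{3/2}\ge c_1:=2^{-3/2}\pi/3$ for every $y$. We integrate this over $y\in\{u\ge t\}$, interchange the integrals and apply \eqref{2.3} with $s=\vartheta\sqrt{W(x)}$:
\[
c_1|\{u\ge t\}|\le\int_{\{u\le7W\}}W^{3/2}\Bigl(\frac{u}{\vartheta t\sqrt W}\Bigr)^3dx\le\frac7{(\vartheta t)^3}\int Wu^2 .
\]
Since $\int Wu^2\le\frac43T(u)$, \eqref{3.3} follows.
\end{proof}

\begin{proposition}\label{P3.2}
Suppose that \eqref{1.4} has a solution. If $2<p\le4$, then $\lambda>\ell_pa^{(6-p)/4}$. If $2<p<4$, then also $\lambda>\underline c_p\Theta_p(a)$, where $\underline c_p>0$ depends only on $p$.
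\end{proposition}

\begin{proof}
Let $u$ be a solution and $T=T(u)$. By H\"older's inequality, $a\int u^2\le T$ and \eqref{3.2},
\[
\int u^p\le\Bigl(\int u^2\Bigr)^{\frac{4-p}2}\Bigl(\int u^4\Bigr)^{\frac{p-2}2}<\Bigl(\frac{\sqrt3\,\pi}2\Bigr)^{\frac{p-2}2}a^{-\frac{6-p}4}\,T .
\]
With \eqref{3.1} this gives the first claim, and the second one for $a\ge1$.

Let $a<1$ and $p<4$. By Proposition~\ref{P3.1},
\[
|\{u\ge t\}|\le CT\min\{a^{-1}t^{-2},\ t^{-3},\ a^{-1/2}t^{-4}\}.
\]
We split $\int u^p=p\int_0^\infty t^{p-1}|\{u\ge t\}|\,dt$ at $t=a$ and $t=a^{-1/2}$, and obtain
\[
\int u^p\le C_pT\Bigl(a^{p-3}+\int_a^{a^{-1/2}}t^{p-4}dt+a^{\frac{3-p}2}\Bigr)\le\frac{C_p'\,T}{\Theta_p(a)} .
\]
The claim again follows from \eqref{3.1}.
\end{proof}

We turn to existence. With $c_0$ as in Lemma~\ref{L2.1} and $\rho:=\frac{p-2}{4c_0}a^{3/2}$, define a scaling $u_t$, numbers $\nu$, $m_a^*$ and a set $\mathcal O$ as follows:
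\[
\begin{array}{lllll}
3\le p<6:& u_t:=t^2u(t\,\cdot),&\nu:=3,&\mathcal O:=H^1(\R^3),& m_a^*:=\frac13S^{3/2};\\[3pt]
2<p<3:& u_t:=tu,&\nu:=p,&\mathcal O:=\{\|u\|_a^2\le\rho\},& m_a^*:=\min\{\frac13S^{3/2},\frac{p-2}{4p}\rho\}.
\end{array}
\]
Put $K_a(u):=\frac d{dt}I_a(u_t)|_{t=1}$ and $L_a:=I_a-K_a/\nu$. For $p\ge3$,
\begin{align*}
K_a(u)&=\frac32\int|\nabla u|^2+\frac a2\int u^2+\frac34N(u)-\frac{2p-3}p\lambda\int(u^+)^p-\frac32\int(u^+)^6,\\
L_a(u)&=\frac a3\int u^2+\frac{2p-6}{3p}\lambda\int(u^+)^p+\frac13\int(u^+)^6,
\end{align*}
and $K_a(u)=2\langle I_a'(u),u\rangle-P_a(u)$. For $p<3$ we have $K_a(u)=\langle I_a'(u),u\rangle$ and
\[
L_a(u)=\frac{p-2}{2p}\|u\|_a^2-\frac{4-p}{4p}N(u)+\frac{6-p}{6p}\int(u^+)^6 .
\]
In both cases $K_a$ vanishes at every critical point of $I_a$. We consider
\[
m_a:=\inf\{I_a(u):u\in\mathcal O\setminus\{0\},\ K_a(u)=0\},\qquad\inf\emptyset:=+\infty .
\]

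For $p<3$ we have $N(u)\le\frac{p-2}4\|u\|_a^2$ in $\mathcal O$, whence
\begin{equation}\label{3.4}
L_a(u)\ge\frac{p-2}{4p}\|u\|_a^2\qquad(u\in\mathcal O,\ p<3).
\end{equation}
The same bound on $N$ and the formulas above show that, for all $p\in(2,6)$,
\begin{equation}\label{3.5}
L_a(u)>0\quad\text{and}\quad\frac d{dt}L_a(u_t)\Big|_{t=1}>0\qquad\text{for }u\in\mathcal O\setminus\{0\}.
\end{equation}
Moreover $K_a>0$ in a punctured neighborhood of $0$, and $u_t\to0$ as $t\to0$. So if $u\in\mathcal O$ and $K_a(u)<0$, then $K_a(u_t)=0$ for some $t\in(0,1)$. By \eqref{3.5}, $t\mapsto L_a(u_t)$ is strictly increasing on $(0,1]$. Therefore
\begin{equation}\label{3.6}
u\in\mathcal O,\quad K_a(u)<0\quad\Longrightarrow\quad L_a(u)>m_a .
\end{equation}

\begin{lemma}\label{L3.3}
We have $m_a<m_a^*$ in each of the following cases:

\noindent$(a)$ $p=4$ and $\lambda>\ell_4\sqrt a$;

\noindent$(b)$ $2<p<4$ and $\lambda\ge\overline c_p\Theta_p(a)$, where $\overline c_p$ depends only on $p$;

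\noindent$(c)$ $4<p<6$ and $\lambda>0$.
\end{lemma}

\begin{proof}
Let first $p\ge3$. Take $k:=\sqrt a$, $u:=Z_\mu e^{-k|x|}$ and $\delta:=k\mu$. At a maximum point of $t\mapsto I_a(u_t)$ we have $K_a(u_t)=0$, so $m_a\le\max_{t>0}I_a(u_t)$. From $-\Delta Z_\mu=Z_\mu^5$, the bound $Z_\mu\le3^{1/4}\mu^{1/2}/|x|$ and Lemma~\ref{L2.1},
\[
\int|\nabla u|^2=\int Z_\mu^6e^{-2k|x|}+a\int u^2,\qquad a\int u^2\le2\sqrt3\,\pi\delta,\qquad N(u)\le\frac{C\mu^2}k=\frac{C\delta\mu}a .
\]
We use $\frac s2-\frac{s^3}6\le\min\{\frac13,\frac s2\}$ with $s=t^3e^{-2k|x|}$ and find
\begin{equation}\label{3.7}
I_a(u_t)\le\min\Bigl\{\frac13,\frac{t^3}2\Bigr\}S^{3/2}+\sqrt3\,\pi\delta(t+t^3)+\frac{C\delta\mu}at^3-\frac\lambda pt^{2p-3}\int u^p,
\end{equation}
where $C$ is absolute and
\begin{equation}\label{3.8}
\int u^p=4\pi\,3^{p/4}\mu^{3-p/2}\int_0^\infty\frac{s^2e^{-p\delta s}}{(1+s^2)^{p/2}}\,ds .
\end{equation}

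\noindent Case 1: $p\ge4$. Let $\mu\to0$. The coefficients of the powers of $t$ in $I_a(u_t)$ tend to those of $S^{3/2}(t^3/2-t^9/6)$, so the maximum point tends to $1$. For $p=4$, \eqref{3.8} gives $\int u^4=(3\pi^2+o(1))\mu$, and thus
\[
\max_{t>0}I_a(u_t)\le\frac13S^{3/2}+\mu\Bigl(2\sqrt3\,\pi\sqrt a-\frac{3\pi^2}4\lambda+o(1)\Bigr).
\]
The bracket is eventually negative when $\lambda>\ell_4\sqrt a$. For $p>4$ we have $\mu^{-1}\int u^p\to\infty$, so every $\lambda>0$ works.

\noindent Case 2: $3\le p<4$. Take $\mu:=\min\{a,a^{-1/2}\}$, so that $\mu\le a$ and $\delta=\min\{a^{3/2},1\}$. By \eqref{3.7}, there is an absolute $t_0>0$ with $I_a(u_t)<\frac13S^{3/2}$ for $t\le t_0$. For $t\ge t_0$, since $2p-3\ge3$,
\[
I_a(u_t)\le\frac13S^{3/2}+t^{2p-3}\Bigl(C\delta-\frac\lambda p\int u^p\Bigr).
\]
The integral on the right of \eqref{3.8} is at least $c>0$, and at least $c\log(e/\delta)$ if $p=3$. Hence $\int u^p\ge c\,\delta/\Theta_p(a)$, and the bracket is negative if $\overline c_p$ is large.

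\noindent Case 3: $2<p<3$. Fix $\varphi\ge0$ with $\int(|\nabla\varphi|^2+\varphi^2)=1$. Let $u:=sa^{1/4}\varphi(\sqrt a\,\cdot)$ with $s^2:=m_a^*$. Then $\|u\|_a^2=s^2$, $u\in\mathcal O$ and
\[
K_a(u)\le2s^2-\lambda s^pa^{(p-6)/4}\int\varphi^p .
\]
Since $s^2\ge c_p\min\{1,a^{3/2}\}$, we have $s^{2-p}a^{(6-p)/4}\le C_p\Theta_p(a)$. So $K_a(u)<0$ if $\overline c_p$ is large. Then $K_a(tu)=0$ for some $t\in(0,1)$, and $m_a\le I_a(tu)\le(\frac12+\frac1{16})s^2<m_a^*$.
\end{proof}

\begin{proposition}\label{P3.4}
Assume $m_a<m_a^*$.

\noindent$(i)$ $m_a$ is positive and attained. There is a compact set $\mathcal S_a\subset H^1(\R^3)$ of minimizers such that every minimizer is a translate of an element of $\mathcal S_a$.

\noindent$(ii)$ There are $d_0,C_0>0$ such that $\dist_{H^1}(v,\mathcal S_a)\le d_0$ implies $v\in\mathcal O\setminus\{0\}$ and
\begin{equation}\label{3.9}
I_a(v)\ge m_a-C_0K_a(v)^2 .
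\end{equation}
$(iii)$ Every $U\in\mathcal S_a$ solves \eqref{1.4}, and $\frac{d^2}{dt^2}I_a(U_t)|_{t=1}<0$.
\end{proposition}

\begin{proof}
$(i)$ Let $\{u_n\}$ be a minimizing sequence, so that $K_a(u_n)=0$ and $L_a(u_n)\to m_a$. Put $E_n:=\int(u_n^+)^6$. The sequence is bounded. For $p<3$ this is clear. For $p\ge3$, $L_a(u_n)$ controls $\int u_n^2$ and $E_n$, hence $\int(u_n^+)^p$, and then $K_a(u_n)=0$ controls the gradient.

Suppose that $\sup_y\int_{B_1(y)}u_n^2\to0$. By Lions' lemma \cite[Lemma 1.21]{w}, $u_n\to0$ in $L^q$ for $2<q<6$, and $N(u_n)\to0$. Then $K_a(u_n)=0$ gives
\[
\|u_n\|_a^2\le3E_n+o(1),\qquad SE_n^{1/3}\le|\nabla u_n|_2^2\le E_n+o(1).
\]
Since $\|u_n\|_a$ is bounded away from zero, $\liminf E_n\ge S^{3/2}$. But $I_a(u_n)\ge\frac13E_n+o(1)$: use $I_a-\frac13K_a$ if $p\ge3$, and $I_a-\frac12K_a$ if $p<3$. This contradicts $m_a<\frac13S^{3/2}$.

So, after translations and along a subsequence, $u_n\rightharpoonup u\ne0$. Let $r_n:=u_n-u$. Then $u\in\mathcal O$, $r_n\in\mathcal O$ for large $n$, and by Lemma~\ref{L2.1},
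\[
L_a(u)+L_a(r_n)\to m_a,\qquad K_a(u)+K_a(r_n)\to0 .
\]
By \eqref{3.5}, $L_a(u)\le m_a$, and $L_a(r_n)<m_a$ for large $n$. By \eqref{3.6}, $K_a(u)\ge0$ and $K_a(r_n)\ge0$. Hence $K_a(u)=0$, $u$ is a minimizer, and $m_a=L_a(u)>0$. Also $L_a(r_n)\to0$ and $K_a(r_n)\to0$. This forces $r_n\to0$ in $H^1$, by \eqref{3.4} if $p<3$, and by the argument used for boundedness if $p\ge3$.

Let $\mathcal S_a$ be the set of minimizers $U$ for which $y\mapsto\int_{B_1(y)}U^2$ is maximal at $y=0$. A sequence in $\mathcal S_a$ has a subsequence which converges after translations, and the normalization keeps these translations bounded. So $\mathcal S_a$ is compact.

$(ii)$ Put $h_v(\theta):=I_a(v_{e^\theta})$. This is a finite sum of exponentials whose coefficients are continuous in $v$, and
\[
h_v'(\theta)=K_a(v_{e^\theta}),\qquad L_a(v_{e^\theta})=h_v(\theta)-h_v'(\theta)/\nu .
\]
For $U\in\mathcal S_a$ we have $h_U'(0)=0$, so \eqref{3.5} gives $h_U''(0)<0$. By \eqref{3.4} and $m_a<m_a^*$, the compact set $\mathcal S_a$ lies in the interior of $\mathcal O\setminus\{0\}$. Hence there are $\gamma,\theta_0,d_0>0$ such that, whenever $\dist_{H^1}(v,\mathcal S_a)\le d_0$ and $|\theta|\le\theta_0$,
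\[
v_{e^\theta}\in\mathcal O\setminus\{0\},\qquad h_v''(\theta)\le-\gamma,\qquad|K_a(v)|\le\gamma\theta_0 .
\]
Then $h_v'$ vanishes at some $\theta_v$ with $|\theta_v|\le|K_a(v)|/\gamma$. By concavity,
\[
m_a\le h_v(\theta_v)\le h_v(0)+h_v'(0)\theta_v\le I_a(v)+K_a(v)^2/\gamma .
\]

$(iii)$ By \eqref{3.9}, $U$ is a local minimizer of $I_a+C_0K_a^2$ in $H^1(\R^3)$. Since $K_a(U)=0$, we get $I_a'(U)=0$. The last assertion is $h_U''(0)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2} and Corollary~\ref{C3}]
The theorem follows from Proposition~\ref{P3.2}, Lemma~\ref{L3.3} and Proposition~\ref{P3.4}.

Let $u$ solve \eqref{1.3} with $p=4$. The Pohozaev identity gives $\lambda\int u^4=4a\int u^2$. For $W=a$ we have $\int G(x,y)^2dx=1/(8\pi\sqrt a)$, so \eqref{2.2} yields $\int u^4<\frac{\sqrt3\pi}2\sqrt a\int u^2$. Hence $\lambda>\ell_4\sqrt a$. Conversely, if $\lambda>\ell_4\sqrt a$, the proofs of Lemma~\ref{L3.3} and Proposition~\ref{P3.4} with $N$ deleted give a solution with energy below $\frac13S^{3/2}$.

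In \cite{ww}, $t_4^*$ is the supremum of those $\lambda$ for which the Nehari level (with $a=1$) equals $\frac13S^{3/2}$. Thus $t_4^*\le\ell_4$. It is shown there that positive ground states exist for $\lambda>t_4^*$, so $t_4^*\ge\ell_4$. Since ground states do not change sign, there is none at $\lambda=t_4^*$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

The substitution $v(x)=u(\e x)$ turns \eqref{1.1} into
\begin{equation}\label{4.1}
-\Delta v+V(\e x)v+\phi_vv=\lambda v^{p-1}+v^5,\qquad v>0,\quad v\in H^1(\R^3).
\end{equation}
Let $H_\e$ be the Hilbert space of all $v\in H^1(\R^3)$ with $\|v\|_{H_\e}^2:=\int(|\nabla v|^2+V(\e x)v^2)<\infty$. The nonzero critical points of
\[
J_\e(v):=\frac12\|v\|_{H_\e}^2+\frac14N(v)-\frac\lambda p\int(v^+)^p-\frac16\int(v^+)^6,\qquad v\in H_\e,
\]
are $C^1$ solutions of \eqref{4.1}, by elliptic regularity and the maximum principle. The gradient of $J_\e$ is bounded and Lipschitz on bounded sets.

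In Lemmas \ref{L4.1}--\ref{L4.3} we assume that $m_{V_0}<m_{V_0}^*$, and we write $I,K,m,\mathcal S$ for $I_{V_0},K_{V_0},m_{V_0},\mathcal S_{V_0}$. Fix $\chi\in C_c^\infty(B_1(0),[0,1])$ with $\chi=1$ near $0$. For $\e\le1$ put $\chi_\e:=\chi(\e\,\cdot)$ and
\[
X_\e:=\bigl\{(\chi_\e U)(\cdot-y):U\in\mathcal S,\ \e y\in\overline\Lambda\bigr\},\qquad
X_\e^d:=\bigl\{v\in H_\e:\dist_{H_\e}(v,X_\e)\le d\bigr\}.
\]
The set $X_\e$ is compact in $H_\e$. With $C$ independent of $\e$,
\begin{equation}\label{4.2}
\|v\|_{H^1}\le C\|v\|_{H_\e},\qquad\|(\chi_\e\varphi)(\cdot-y)\|_{H_\e}\le C\|\varphi\|_{H^1}\quad\text{for }\e y\in\overline\Lambda .
\end{equation}
By the Sobolev inequality there is $d_1>0$, independent of $\e$, such that $\|r\|_{H_\e}\le d_1$ implies
\begin{equation}\label{4.3}
J_\e(r)\ge\frac14\|r\|_{H_\e}^2,\qquad\langle J_\e'(r),r\rangle\ge\frac12\|r\|_{H_\e}^2,\qquad|K(r)|\le C\|r\|_{H_\e}^2 .
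\end{equation}

\begin{lemma}\label{L4.1}
There is $d\in(0,d_1/2)$ with the following property. Let $\e_n\to0$, $v_n\in X_{\e_n}^d$ and $\limsup J_{\e_n}(v_n)\le m$, and assume that either
\[
\text{(A)}\quad\|J_{\e_n}'(v_n)\|\to0,\qquad\text{or}\qquad\text{(B)}\quad K(v_n)=0\ \text{ for all }n .
\]
Then, along a subsequence, $J_{\e_n}(v_n)\to m$ and $\dist_{H_{\e_n}}(v_n,X_{\e_n})\to0$. Moreover there are $y_n\in\R^3$ such that $\e_ny_n\to x_0\in\mathcal M$ and $v_n(\cdot+y_n)$ converges in $H^1(\R^3)$.
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $d$ or on the sequence, and we pass to subsequences freely. Choose $U_n\in\mathcal S$ and $y_n$ with $\e_ny_n\in\overline\Lambda$ and $\|v_n-(\chi_{\e_n}U_n)(\cdot-y_n)\|_{H_{\e_n}}\le d$. We may assume that
\[
U_n\to U_0\in\mathcal S,\qquad\e_ny_n\to x_0\in\overline\Lambda,\qquad v_n(\cdot+y_n)\rightharpoonup w\ \text{ in }H^1(\R^3).
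\]
Put $b:=V(x_0)\ge V_0$ and $r_n:=v_n-(\chi_{\e_n}w)(\cdot-y_n)$. By \eqref{4.2}, $\|w-U_0\|_{H^1}\le Cd$, and $\|r_n\|_{H_{\e_n}}\le Cd$ for large $n$. We take $d$ so small that Proposition~\ref{P3.4}$(ii)$ applies to $w$ and \eqref{4.3} applies to $r_n$. Set
\[
\beta:=(b-V_0)\int w^2\ge0,\qquad\varrho:=\lim_{n\to\infty}\|r_n\|_{H_{\e_n}}^2 .
\]

We have $r_n(\cdot+y_n)\rightharpoonup0$ and $\chi_{\e_n}w\to w$ in $H^1$. By dominated convergence, $V(\e_n\cdot+\e_ny_n)\chi_{\e_n}w\to bw$ in $L^2$. Hence $\|v_n\|_{H_{\e_n}}^2=\|w\|_b^2+\|r_n\|_{H_{\e_n}}^2+o(1)$, and by Lemma~\ref{L2.1},
\begin{equation}\label{4.4}
J_{\e_n}(v_n)=I(w)+\frac\beta2+J_{\e_n}(r_n)+o(1),\qquad K(v_n)=K(w)+K(r_n)+o(1).
\end{equation}
Together with \eqref{3.9} and \eqref{4.3}, this gives
\begin{equation}\label{4.5}
\frac14(\beta+\varrho)\le m-I(w)\le C_0K(w)^2 .
\end{equation}

In case (A), $w$ is a critical point of $I_b$. So $K_b(w)=0$ and $|K(w)|\le\beta$. In case (B), \eqref{4.4} and \eqref{4.3} give $|K(w)|\le C\varrho$. In both cases we also have $|K(w)|=|K(w)-K(U_0)|\le Cd$. Thus \eqref{4.5} implies $\beta+\varrho\le Cd(\beta+\varrho)$. For $d$ small we conclude that $\beta=\varrho=0$.

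It follows that $K(w)=0$ and $I(w)=m$, so $w=U(\cdot-z)$ with $U\in\mathcal S$ and $z\in\R^3$. Also $V(x_0)=V_0$, so $x_0\in\mathcal M\subset\Lambda$ by $(V_2)$. Since $\varrho=0$, we have $v_n(\cdot+y_n)\to w$ in $H^1$ and $J_{\e_n}(v_n)\to m$.

Finally, $(\chi_{\e_n}U)(\cdot-y_n-z)\in X_{\e_n}$ for large $n$. Its difference with $(\chi_{\e_n}w)(\cdot-y_n)$ tends to zero in $H^1$ and is supported where $V(\e_n\cdot)$ is uniformly bounded. Hence $\dist_{H_{\e_n}}(v_n,X_{\e_n})\to0$.
\end{proof}

From now on $d$ is the number given by Lemma~\ref{L4.1}.

\begin{lemma}\label{L4.2}
For fixed $\e$, every sequence $\{v_n\}\subset X_\e^d$ with $J_\e'(v_n)\to0$ has a subsequence converging in $H_\e$.
\end{lemma}

\begin{proof}
Since $X_\e$ is compact, we may assume that $v_n\rightharpoonup v$ in $H_\e$ and that $r_n:=v_n-v$ satisfies $\limsup\|r_n\|_{H_\e}\le2d<d_1$. Then $J_\e'(v)=0$. By Lemma~\ref{L2.1} and \eqref{4.3},
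\[
o(1)=\langle J_\e'(v_n),v_n\rangle=\langle J_\e'(r_n),r_n\rangle+o(1)\ge\tfrac12\|r_n\|_{H_\e}^2+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{L4.3}
For every small $\e$, $J_\e$ has a critical point $v_\e\in X_\e^d$, and these points satisfy $\limsup_{\e\to0}J_\e(v_\e)\le m$.
\end{lemma}

\begin{proof}
Fix $U\in\mathcal S$ and put $\gamma_\e(t):=\chi_\e U_t$. Recall that $0\in\mathcal M$. By Proposition~\ref{P3.4}$(iii)$ and \eqref{4.2}, there are $t_-<1<t_+$, independent of $\e$, such that $\gamma_\e(t)\in X_\e^{d/2}$ and $I(U_t)\le m$ on $[t_-,t_+]$, and
\[
I(U_{t_\pm})<m,\qquad K(U_{t_-})>0>K(U_{t_+}).
\]
As $\e\to0$, $J_\e(\gamma_\e(t))\to I(U_t)$ and $K(\gamma_\e(t))\to K(U_t)$ uniformly on $[t_-,t_+]$. In particular $\tilde c_\e:=\max_{[t_-,t_+]}J_\e\circ\gamma_\e\to m$.

By case (A) of Lemma~\ref{L4.1} there is $\omega>0$ such that, for small $\e$,
\begin{equation}\label{4.6}
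\|J_\e'(v)\|\ge\omega\qquad\text{if}\quad\frac d2\le\dist_{H_\e}(v,X_\e)\le d\quad\text{and}\quad J_\e(v)\le m+\omega .
\end{equation}
Fix $0<\delta<\min\{\omega,\omega d/8\}$ with $I(U_{t_\pm})<m-2\delta$. By case (B) of Lemma~\ref{L4.1}, for small $\e$,
\begin{equation}\label{4.7}
J_\e\ge m-\delta\qquad\text{on }X_\e^d\cap\{K=0\}.
\end{equation}
Fix $\e$ so small that, in addition, $\tilde c_\e\le m+\delta$, $J_\e(\gamma_\e(t_\pm))<m-2\delta$ and $K(\gamma_\e(t_-))>0>K(\gamma_\e(t_+))$. Let $\eta(s,t)$ solve
\[
\partial_s\eta=-\bigl(J_\e(\eta)-m+2\delta\bigr)^+\nabla J_\e(\eta),\qquad\eta(0,t)=\gamma_\e(t).
\]
Along a nonconstant trajectory, $m-2\delta<J_\e\le m+\delta$ and
\[
\partial_sJ_\e(\eta)=-\|\nabla J_\e(\eta)\|_{H_\e}\|\partial_s\eta\|_{H_\e}.
\]
By \eqref{4.6}, leaving $X_\e^d$ would lower $J_\e$ by at least $\omega d/2>3\delta$, which is impossible. So all trajectories stay in $X_\e^d$ and exist for all $s\ge0$.

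The endpoints $\gamma_\e(t_\pm)$ do not move. Hence for each $n\in\mathbb N$ there is $t_n$ with $K(\eta(n,t_n))=0$. By \eqref{4.7}, $J_\e(\eta(s,t_n))\ge m-\delta$ for $0\le s\le n$, and therefore
\[
\delta\int_0^n\|\nabla J_\e(\eta(s,t_n))\|_{H_\e}^2\,ds\le2\delta .
\]
We obtain $v_n\in X_\e^d$ with $J_\e(v_n)\le\tilde c_\e$ and $\|J_\e'(v_n)\|^2\le2/n$. Lemma~\ref{L4.2} completes the proof.
\end{proof}

The nonexistence part rests on the following statement, in which $\lambda>0$ is arbitrary.

\begin{proposition}\label{P4.4}
Let $u_n$ solve \eqref{1.1} with $\e=\e_n\to0$, and assume that $|u_n|_\infty$ and $\e_n^{-3}\int u_n^2$ are bounded. If $x_n\to x_0$ and $\liminf u_n(x_n)>0$, then \eqref{1.4} has a solution for $a=V(x_0)$. In particular, for $p=4$ we must have $V(x_0)<3\pi^2\lambda^2/64$.
\end{proposition}

\begin{proof}
The functions $w_n:=u_n(x_n+\e_n\cdot)$ are bounded in $L^2\cap L^\infty$, so $\phi_{w_n}$ is bounded in $L^\infty$. Testing the equation with $w_n$ shows that $\{w_n\}$ is bounded in $H^1$. By local $W^{2,q}$ estimates, a subsequence converges to some $w\ge0$ weakly in $H^1$ and in $C^1_{\rm loc}$, and $w(0)>0$. By Lemma~\ref{L2.1}$(ii)$, $w$ is a critical point of $I_{V(x_0)}$. The last assertion follows from Proposition~\ref{P3.2}.
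\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $s_0>0$ such that $\lambda s^{p-2}+s^4\le\frac34\alpha$ for $0\le s\le s_0$. Testing \eqref{4.1} with $v$, we see that every solution satisfies
\begin{equation}\label{4.8}
\sup v>s_0 .
\end{equation}

\noindent\textbf{Step 1}: \emph{nonexistence.} Suppose that \eqref{1.1} has a concentrating family. Since $\mathcal M$ is compact, \eqref{1.2} and \eqref{4.8} allow us to apply Proposition~\ref{P4.4} with some $x_0\in\mathcal M$. So \eqref{1.4} has a solution for $a=V_0$. Proposition~\ref{P3.2} now gives the necessary conditions in $(a)$ and $(b)$.

\noindent\textbf{Step 2}: \emph{existence.} Under the sufficient conditions in $(a)$, $(b)$ or $(c)$, Lemma~\ref{L3.3} gives $m_{V_0}<m_{V_0}^*$. Let $v_\e$ be as in Lemma~\ref{L4.3}. By Lemma~\ref{L4.1}, $J_\e(v_\e)\to m>0$. Hence for small $\e$ the function $v_\e$ is nonzero and solves \eqref{4.1}. It satisfies
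\begin{equation}\label{4.9}
-\Delta v_\e\le\lambda v_\e^{p-1}+v_\e^5-\alpha v_\e\le Cv_\e^5 .
\end{equation}
By Lemma~\ref{L2.2} it vanishes at infinity, so it has a maximum point $\xi_\e$.

\noindent\textbf{Step 3}: \emph{concentration and decay.} Let $\e_n\to0$. By Lemma~\ref{L4.1}, along a subsequence $w_n:=v_{\e_n}(\cdot+y_n)$ converges in $H^1$ and $\e_ny_n\to x_0\in\mathcal M$. By \eqref{4.9} and Lemma~\ref{L2.2}, there are $C,R>0$ such that $w_n\le C$ in $\R^3$ and $w_n\le s_0$ outside $B_R(0)$, for all $n$. By \eqref{4.8}, $|\xi_{\e_n}-y_n|\le R$, so $\e_n\xi_{\e_n}\to x_0$.

Outside $B_R(0)$ we have $-\Delta w_n+\frac\alpha4w_n\le0$. Comparison with a multiple of $e^{-\sqrt\alpha|x|/2}$ gives
\[
\sup_n\,\sup_{x\in\R^3}\,v_{\e_n}(x)\,e^{\sqrt\alpha|x-\xi_{\e_n}|/2}<\infty .
\]
Every sequence $\e_n\to0$ has a subsequence with these properties. Therefore, as $\e\to0$, $\dist(\e\xi_\e,\mathcal M)\to0$ and $\sup_xv_\e(x)e^{\sqrt\alpha|x-\xi_\e|/2}$ stays bounded. So $u_\e:=v_\e(\cdot/\e)$ and $x_\e:=\e\xi_\e$ satisfy \eqref{1.2}.
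\end{proof}

\begin{remark}\label{R4.5}
Steps 2 and 3 use only $m_{V_0}<m_{V_0}^*$. Given $\lambda_1>\ell_4\sqrt{V_0}$, fix the test function $u$ of Lemma~\ref{L3.3} for $p=4$ and $\lambda=\lambda_1$. The number $\max_tI_{V_0}(u_t)$ is continuous in $p$ and decreasing in $\lambda$. Hence there is $p_1<4$ such that \eqref{1.1} has a concentrating family for all $p\in(p_1,4)$ and all $\lambda\ge\lambda_1$. The explicit necessary condition $\lambda>\ell_pV_0^{(6-p)/4}$ is thus asymptotically sharp as $p\uparrow4$.
\end{remark}

\end{document}
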